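\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bl}{\bar{\mathbf n}}
\newcommand{\ba}{\mathbf a}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Asymptotic Second Moment of GL(2) $L$-functions on Every Short Coset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a level $1$ holomorphic eigenform and let $q$ be a high power of an odd prime $p$. We prove an asymptotic formula, with a power saving, for the second moment of the central values $L(f\otimes\chi,\frac12)$ along every coset of the group of characters modulo $d$, for $q^{6/7+\eta}\le d<q$. The formula is uniform in $p$ and in the coset. For $d\ge q^{2/3+\eta}$ we prove the upper bound of the expected order $d\log q$. The main new tool is an uncertainty principle for two opposite unipotent subgroups acting on the span of the coset.
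\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of Results}
Throughout, $f$ is a fixed normalised Hecke eigenform of weight $\kappa$ for $\SL_2(\Z)$. The model for our work is the following theorem of Good \cite{Go}.

\begin{proposition}\label{prop:Good}
There are constants $c_0,c_1$, depending on $f$, such that for $T\ge2$,
\[
\int_0^T|L(f,\tfrac12+it)|^2\,dt=T(c_1\log T+c_0)+O(T^{\frac23+\eps}).
\]
\end{proposition}

This gives a Lindel\"of-on-average bound on intervals of length $T^{2/3}$. It also evaluates the second moment on every interval of length at least $T^{2/3+\eta}$.

In the $q$-aspect, the role of an interval is played by a coset of the characters modulo a divisor $d$ of $q$, as explained by Petrow and Young \cite{PY}. Dasgupta \cite{Da} found the analogue of the upper bound.

\begin{proposition}\label{prop:Das}
If $q=p^3$ with $p$ an odd prime, and $\alpha$ is primitive modulo $q$, then
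\[
\sum_{\psi\bmod p^2}|L(f\otimes\alpha\psi,\tfrac12)|^2\ll q^{\frac23+\eps}.
\]
\end{proposition}

An argument for $q=p^j$ and $d=p^{\lceil 2j/3\rceil}$ is also outlined in \cite{Da}.

The analogue of the asymptotic formula is harder. Integration over $t$ forces the two variables of the approximate functional equation to have the same size, and averaging over a coset does not. Even for the family of all primitive characters, the unbalanced terms were a long-standing obstacle (see Section \ref{subsec:lit}). We evaluate the moment on individual cosets of index almost $q^{1/7}$.

Put $R_p(s)=\sum_{p\nmid m}\lambda_f(m)^2m^{-s}$ and
\[
\mathcal M(q)=2\operatorname*{Res}_{s=0}\ \Big(\frac q{2\pi}\Big)^{2s}\frac{\Gamma(\frac\kappa2+s)^2}{\Gamma(\frac\kappa2)^2}\frac{R_p(1+2s)}{s}
=\frac{2L^{(p)}(\mathrm{sym}^2f,1)}{\zeta(2)(1+p^{-1})}\log q+C_{f,p},
\]
where $L^{(p)}$ omits the Euler factor at $p$, and $C_{f,p}$ depends only on $f$ and $p$.

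\begin{theorem}\label{thm:main}
Let $0<\eta\le\frac1{100}$, and let $q=p^j$ with $p$ an odd prime and $j>4/\eta$. Let $d\mid q$ satisfy $q^{\frac67+\eta}\le d<q$. Then for every primitive character $\alpha$ modulo $q$,
\[
\frac1{\varphi(d)}\sum_{\psi\bmod d}|L(f\otimes\alpha\psi,\tfrac12)|^2=\mathcal M(q)+O_{f,\eta}\big(q^{-\eta/17}\big).
\]
\end{theorem}

There is no exceptional set of cosets and no averaging over $t$. The main term does not depend on $\alpha$ or $d$. Thus the measure $|L(f\otimes\chi,\frac12)|^2$ on the primitive characters is equidistributed among the cosets of any index up to $q^{1/7-\eta}$.

In the whole range suggested by Proposition \ref{prop:Good}, we can replace the factor $q^\eps$ in the Lindel\"of-on-average bound by $\log q$.

\begin{theorem}\label{thm:upper}
Let $\eta,q,\alpha$ be as in Theorem \ref{thm:main}, and let $d\mid q$ satisfy $q^{\frac23+\eta}\le d<q$. Then
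\[
\sum_{\psi\bmod d}|L(f\otimes\alpha\psi,\tfrac12)|^2\ll_{f,\eta}d\log q.
\]
\end{theorem}

\begin{remark}
These results fall short of a complete analogue of Proposition \ref{prop:Good}. We expect the asymptotic formula to hold for all $d\ge q^{2/3+\eta}$, but we cannot prove it below $q^{6/7}$. The condition on $j$ excludes $q=p^3$, and neither theorem improves the Weyl bound.
\end{remark}

\subsection{Notations}
We write $e(x)=e^{2\pi ix}$, $d^\times y=dy/y$, and $K=q/d$ for the index of the coset. We always assume $p\le K\le d$. For a residue $x$, $\ov x$ is its inverse. For a real number $x$, $\|x\|$ is its distance to $\Z$. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $f$, $\eta$ and $\eps$, but never on $p$ or $\alpha$. We use Deligne's bound $\lambda_f(m)\ll m^\eps$ freely, and $\theta=\frac7{64}$ is the exponent of Kim and Sarnak \cite{KS}.

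\subsection{Sketch of Proof}
The moment is an integral, over $MN\le q^2$, of correlations $\rho(M,N)$ between two pieces of the Dirichlet series, of lengths $M$ and $N$. Suppose $M\le N$, and put
\[
Y_1=q/M,\qquad Y_2=N/q,\qquad Y=(N/M)^{1/2}=(Y_1Y_2)^{1/2}.
\]
Ignoring small powers of $q$, we bound the off-diagonal part of $\rho(M,N)$ in three ways.

The trivial bound is $K(Y_2/Y_1)^{1/2}$.

A spectral argument gives $YKd^{-1/2}$. We view the shifted convolution sums as Fourier coefficients of functions on $\Gamma_0(K)\backslash\SL_2(\mathbb R)$ with primitive nebentypus. On such functions $p^{1/2}U_p$ is an isometry, and this supplies the cancellation. The sum over the nebentypus is controlled by Bessel's inequality on $\mathbb P^1(\Z/K\Z)^2$.

The third bound is the main point. For large $Y$, the usual treatment leads to a bilinear form with Kloosterman sums, restricted by a congruence modulo $K$. Here the Cauchy--Schwarz inequality gives $\rho\ll1$, and we need any power saving. The variables may be as long as $q^{3/4}$, far above the square root of the modulus.

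We write $\rho(M,N)$ as the inner product of two vectors in the span of the coset. The first is almost invariant under $x\mapsto x+t$ for $K\mid t$ and $|t|<Y_1$. By modularity, the second is almost invariant under $x\mapsto x/(1+tx)$ for $K\mid t$ and $|t|<Y_2$. We conjugate a translation by a map of the second kind. For suitable step sizes, the result normalises the translations and shifts their eigenvalues by an explicit amount. This forces the two vectors to be almost orthogonal, provided that $Y_2>K$ and $Y>q^{1/4}$.

The first and third bounds cover $Y>\max(q^{1/4},K^2)$. The second covers the remaining range when $K^3<d^{1/2}$, that is, when $K<q^{1/7}$.

\subsection{Earlier Work}\label{subsec:lit}
For the family of all primitive characters, a power-saving asymptotic formula was proved by Blomer and Mili\'cevi\'c \cite{BM} for factorable moduli. For prime moduli it was proved by Kowalski, Michel and Sawin \cite{KMS}, building on \cite{BFKMM}. General moduli were treated by Mili\'cevi\'c, Qin and Wu \cite{MQW} and by Pascadi \cite{Pa}; see also Blomer and Pascadi \cite{BP}. These works combine spectral theory with bounds for bilinear forms in Kloosterman sums whose variables are near the square root of the modulus. We follow the same division into a balanced and an unbalanced range. On a coset the spectral range shrinks, so that much longer variables have to be treated.

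For Dirichlet $L$-functions, Garcia and Young \cite{GY} evaluated the second moment along cosets; see also \cite{Yo}. We know of no such formula in the literature for $\mathrm{GL}(2)$.

The use of the group $\SL_2(\Z/q\Z)$ to estimate bilinear forms in Kloosterman sums is due to Shkredov \cite{Sh} and Pascadi \cite{Pa}. Our argument uses neither expansion nor character bounds. Its conjugation step is the one in the classical Shimizu--Leutbecher lemma. Our spectral bound belongs to the tradition of estimating shifted convolution sums through $L^2$-norms of products of automorphic forms, as in \cite{Go}, \cite{Ve} and \cite{BJN}.

\section{Preliminary Results}

\subsection{Functional Equation}
Let $W(y)=y^{\kappa/2}e^{-2\pi y}$, with Mellin transform $\widetilde W(s)=(2\pi)^{-s-\kappa/2}\Gamma(s+\frac\kappa2)$. For $M>0$ define
\[
c_M(m)=\frac{\lambda_f(m)}{\sqrt m}W\Big(\frac mM\Big),\qquad
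A_\chi(M)=\sum_{m\ge1}c_M(m)\chi(m),\qquad
F_M(x)=\sum_{m\ge1}c_M(m)e\Big(\frac{mx}q\Big).
\]
Then $F_M(x)=M^{-\kappa/2}f(x/q+i/M)\ll1$. For $p\nmid x$, modularity under a matrix with first column $(x,q)^t$ gives
\begin{equation}\label{eq:mod}
F_M(x)=i^\kappa F_{q^2/M}(-\ov x).
\end{equation}
For $\chi$ primitive modulo $q$ we have $\sum_{x\bmod q}\ov\chi(x)F_M(x)=\tau(\ov\chi)A_\chi(M)$. Hence $A_\chi(M)\ll q^{1/2}$ and
\begin{equation}\label{eq:fe}
A_\chi(M)=\epsilon_\chi\,\ov{A_\chi(q^2/M)},\qquad|\epsilon_\chi|=1,
\end{equation}
with $\epsilon_\chi$ independent of $M$. Since $A_\chi(M)\ll e^{-1/M}$ for $M\le1$, Hecke's integral becomes
\begin{equation}\label{eq:hecke}
\widetilde W(0)L(f\otimes\chi,\tfrac12)=\int_{1/q}^{q^3}A_\chi(M)\,d^\times M+O(q^{-100}).
\end{equation}

\subsection{Postnikov Formula}
As $K\mid d$, the map $k\mapsto\alpha(1+dk)$ is an additive character modulo $K$. It is primitive because $\alpha$ is. So there is $a_\alpha$ prime to $p$ such that, for $p\nmid m$,
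\begin{equation}\label{eq:post}
\alpha(m)\ov\alpha(n)=e\Big(\frac{a_\alpha h\ov m}K\Big)\qquad\text{if }m-n=dh.
\end{equation}

\subsection{The Operator $U$}
Let $G=\SL_2(\mathbb R)$, with a fixed Haar measure, and let $\Gamma=\SL_2(\Z)$. Write
\[
\bn(x)=\sm1x01,\qquad\bl(t)=\sm10t1,\qquad\ba(y)=\sm{y^{1/2}}00{y^{-1/2}}.
\]
A real matrix of positive determinant is identified with its positive multiple in $G$. We use smooth functions $\Psi$ on $G$, bounded together with each of their right derivatives, of two types.
\begin{itemize}
\item[(a)] $p^2\mid K$, and $\Psi(\gamma g)=\omega(D)\Psi(g)$ for $\gamma=\sm ABCD\in\Gamma_0(K)$, with $\omega$ primitive modulo $K$.
\item[(b)] $K=p$, and $\Psi$ is left invariant under $\Gamma_1(p)$.
\end{itemize}
The norm $\|\Psi\|$ is the $L^2$-norm on $\Gamma_0(K)\backslash G$ or $\Gamma_1(p)\backslash G$ respectively, not normalised by the volume. Put
\[
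\widehat\Psi(h;y)=\int_0^1\Psi(\bn(x)\ba(y))e(-hx)\,dx,\qquad
U\Psi(g)=\frac1p\sum_{b\bmod p}\Psi\big(\sm1b0p g\big).
\]
The operator $U$ preserves each type and commutes with right derivatives. It satisfies
\begin{equation}\label{eq:Ufour}
\widehat{U\Psi}(h;y)=\widehat\Psi(ph;y/p).
\end{equation}

\begin{lemma}\label{lem:U}
For type \textup{(a)}, $\|U\Psi\|=p^{-1/2}\|\Psi\|$. For type \textup{(b)}, if $\Psi$ is orthogonal to the constants and $r\ge1$, then $\|U^r\Psi\|\le2r\,p^{(r-1)(\theta-1/2)}\|\Psi\|$.
\end{lemma}

\begin{proof}
Consider type (a). We may compute inner products with the probability measure on a deep enough congruence quotient. Left translation by rational matrices is then unitary, so
\[
\langle U\Psi,U\Psi\rangle=\frac1p\sum_{b\bmod p}\big\langle\Psi(\bn(b/p)\,\cdot),\Psi\big\rangle.
\]
The function $\Psi$ is left invariant under $\bl(K)$. On the other hand,
\[
\bn(b/p)\bl(K)\bn(-b/p)=\begin{pmatrix}1+bK/p&-b^2K/p^2\\K&1-bK/p\end{pmatrix}\in\Gamma_0(K).
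\]
So $\bl(K)$ multiplies $\Psi(\bn(b/p)\,\cdot)$ by $\omega(1-bK/p)$, which is not $1$ if $p\nmid b$. Only $b=0$ contributes.

For type (b), decompose by nebentypus and then spectrally, including the Eisenstein series. On forms that are new of level $p$, $U$ acts by a scalar of modulus at most $p^{-1/2}$. On the old space of a level $1$ form with normalised eigenvalue $\lambda(p)$, we have $U^2-\lambda(p)p^{-1/2}U+p^{-1}=0$. By \cite{KS}, both roots have modulus at most $p^{\theta-1/2}$. Therefore $U^r=e_rU-p^{-1}e_{r-1}$ with $|e_r|\le r p^{(r-1)(\theta-1/2)}$. Since $\|U\|\le1$, the claim follows.
\end{proof}

\subsection{A Trace Inequality}
Let $D_1$ and $D_2$ be the right derivatives along $\ba(e^s)$ and $\bl(t)$. For $Y\ge1$ put
\[
\cS_Y(\Psi)^2=\sum_{k,l\in\{0,1\}}Y^{-2l}\|D_2^lD_1^k\Psi\|^2.
\]

\begin{lemma}\label{lem:trace}
For $\Psi$ of either type and $y\ge1/K$, we have $\sum_h|\widehat\Psi(h;y)|^2\ll yY\,\cS_Y(\Psi)^2$.
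\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $\bn(x)\ba(ye^s)\bl(t)$ with $0\le x<1$, $0\le s\le1$ and $0\le t\le1/Y$. In these coordinates Haar measure is a constant multiple of $(ye^s)^{-1}dx\,ds\,dt$. Parseval's identity and the one-dimensional Sobolev inequality, first in $s$ and then in $t$, give
\[
\sum_h|\widehat\Psi(h;y)|^2\ll yY\sum_{k,l\in\{0,1\}}Y^{-2l}\int_\Omega|D_2^lD_1^k\Psi|^2\,dg.
\]
It remains to see that $\Omega$ covers $\Gamma_0(K)\backslash G$, and hence $\Gamma_1(K)\backslash G$, with bounded multiplicity. For $g\in\Omega$, the point $z=gi$ has $\Im z\ge1/(2K)$. Suppose $\gamma g\in\Omega$, where $\gamma\in\Gamma_0(K)$ has bottom row $(C,D)$. Then $|Cz+D|^2\le2K\Im z$. If $C\neq0$, this forces $|C|\le2K$ and $\Im z\le2/K$, leaving $O(1)$ values of $D$. So there are $O(1)$ bottom rows, and the condition $0\le x<1$ determines $\gamma$ from its bottom row.
\end{proof}

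\section{Reduction of Theorem \ref{thm:main} to Two Propositions}

Every $\alpha\psi$ is primitive, since $d<q$. Define
\[
\rho(M,N)=\frac1{\varphi(d)}\sum_{\psi\bmod d}A_{\alpha\psi}(M)\ov{A_{\alpha\psi}(N)}=\rho_0(M,N)+E(M,N),
\]
where, by orthogonality,
\[
\rho_0(M,N)=\sum_{p\nmid m}c_M(m)c_N(m),\qquad
E(M,N)=\sum_{\substack{m\equiv n\ (\mathrm{mod}\ d)\\m\ne n,\ p\nmid m}}c_M(m)c_N(n)\alpha(m)\ov\alpha(n).
\]
From now on, estimates are stated for
\begin{equation}\label{eq:range}
1/q\le M\le N,\qquad MN\le q^2,
\end{equation}
and $Y_1=q/M$, $Y_2=N/q$, $Y=(N/M)^{1/2}$. Note that $Y_1\ge Y_2$ and $Y\ge1$. Interchanging $M$ and $N$ conjugates $E(M,N)$.

In $E(M,N)$, the larger variable exceeds the smaller by $dh$ with $h\ge1$. Summing first over $h$ gives the trivial bound
\begin{equation}\label{eq:triv}
E(M,N)\ll q^\eps\frac{(MN)^{1/2}}d=q^\eps K\Big(\frac{Y_2}{Y_1}\Big)^{1/2}.
\end{equation}
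The next two results are proved in Sections \ref{sec:spec} and \ref{sec:harm}.

\begin{proposition}\label{prop:S}
If $j\ge3$ and \eqref{eq:range} holds, then
\[
E(M,N)\ll q^\eps Y\big(Kd^{-1/2}+p^4q^{\theta-1/2}\big).
\]
\end{proposition}

\begin{proposition}\label{prop:F}
Let $Z\ge q^{\eta/4}$ be an integer with $p<Z$ and $K^3Z^{15}\le q$. Suppose that \eqref{eq:range} holds, and that
\[
Y_2\ge KZ^{10},\qquad Y_1Y_2\ge q^{1/2}Z^{12}.
\]
Then $\rho(M,N)\ll q^\eps Z^{-1/4}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:fe}, $\rho(q^2/M,q^2/N)=\ov{\rho(M,N)}=\rho(N,M)$. Together with \eqref{eq:hecke}, this gives
\begin{equation}\label{eq:moment}
\frac1{\varphi(d)}\sum_{\psi\bmod d}|L(f\otimes\alpha\psi,\tfrac12)|^2
=\frac2{\widetilde W(0)^2}\iint_{\substack{M,N\ge1/q\\MN\le q^2}}\rho(M,N)\,d^\times M\,d^\times N+O(q^{-50}).
\end{equation}

In the contribution of $\rho_0$, we may drop the conditions $M,N\ge1/q$ at a negligible cost. By Mellin inversion this contribution is
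\[
\frac2{2\pi i}\int_{(2)}\frac{\widetilde W(s)^2}{\widetilde W(0)^2}\,q^{2s}R_p(1+2s)\,\frac{ds}s.
\]
Now $R_p(s)$ is $\zeta(s)L(\mathrm{sym}^2f,s)/\zeta(2s)$ with the Euler factor at $p$ removed. Moving the contour to $\Re s=-\frac14+\eps$ gives $\mathcal M(q)+O(q^{-1/2+\eps})$.

The region in \eqref{eq:moment} has measure $O(\log^2q)$. So it suffices to show that $E(M,N)\ll q^{-\eta/16+\eps}$ under \eqref{eq:range}. We have $K\le q^{1/7-\eta}$. Take $Z=\lceil q^{\eta/4}\rceil$, so that $p<Z$ and $K^3Z^{15}\le q$.

\emph{Case 1: $Y_1\ge K^2Z^2Y_2$.} Then \eqref{eq:triv} gives $E\ll q^\eps/Z$.

\emph{Case 2: $Y_2\ge KZ^{10}$ and $Y_1Y_2\ge q^{1/2}Z^{12}$.} Since $W(m/N)\le(m/N)^{\kappa/2}$, we have $\rho_0\ll q^\eps(M/N)^{\kappa/2}\ll q^{-1}$. Proposition \ref{prop:F} gives $E\ll q^\eps Z^{-1/4}$.

\emph{Case 3: neither of the above.} Either $Y_1Y_2<q^{1/2}Z^{12}$, or $Y_2<KZ^{10}$ and $Y_1Y_2<K^2Z^2Y_2^2<K^4Z^{22}$. So $Y\le Z^{11}\max(q^{1/4},K^2)$. As $Kd^{-1/2}=K^{3/2}q^{-1/2}$, Proposition \ref{prop:S} gives
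\[
E\ll q^\eps Z^{11}\big(q^{-1/28}+q^{-7\eta/2}\big)+q^\eps Z^{15}q^{\frac27+\theta-\frac12}\ll q^{-3\eta/4+\eps}.
\]
Here we used $\eta\le\frac1{100}$ and $\frac27+\theta-\frac12<-\frac1{10}$.
\end{proof}

\section{Spectral Analysis}\label{sec:spec}

In this section we prove Proposition \ref{prop:S}. Write $m-n=dh$ in $E(M,N)$, and apply \eqref{eq:post}. Let $E^*(K)$ be the part with $p\nmid h$. If $p^i\le K/p^2$, the part with $p^i\,\|\,h$ is $E^*(K/p^i)$, that is, the same sum with $(K,d)$ replaced by $(K/p^i,dp^i)$. What remains is
\[
E^\flat=\sum_{h\ne0}\ \sum_{\substack{m-n=hq/p\\p\nmid m}}c_M(m)c_N(n)\,e\Big(\frac{a_\alpha h\ov m}p\Big).
\]
It is therefore enough to prove
\begin{equation}\label{eq:two}
E^*(K)\ll q^\eps YKd^{-1/2}\quad(p^2\mid K),\qquad\qquad E^\flat\ll q^\eps Yp^4q^{\theta-1/2}.
\end{equation}

\subsection{Shifted Convolution Sums as Fourier Coefficients}
Let $\Phi$ be the left $\Gamma$-invariant lift of $f$ to $G$, so that $\Phi(\bn(x)\ba(y))=y^{\kappa/2}f(x+iy)$. The function $\Phi$ and each of its right derivatives is bounded. For a function $w$ on $\Z/K\Z$ with $|w|\le1$, define
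\[
\Psi_w(g)=\frac1{K^2}\sum_{b,b'\bmod K}w(b-b')\,\Phi\big(\sm1b0K g\,\ba(Y)\big)\,\ov{\Phi\big(\sm1{b'}0K g\,\ba(1/Y)\big)}.
\]
Put $y_1=K/\sqrt{MN}$ and $\hat w(m)=\sum_{b\bmod K}w(b)e(mb/K)$. Inserting the Fourier expansion of $f$, we find
\begin{equation}\label{eq:coef}
\widehat\Psi_w(h;y_1)=\frac1K\sum_{m-n=Kh}\hat w(m)\,c_M(m)c_N(n).
\end{equation}

We next find how $\Psi_w$ transforms. Let $\mathbb P=\mathbb P^1(\Z/K\Z)$, whose points are primitive row vectors up to units, and write $v\wedge v'$ for the determinant. For $v\in\mathbb P$ put
\[
\Phi_v(g)=\Phi\big(\sm100K\gamma g\big),
\]
where $\gamma\in\Gamma$ has top row representing $v$. This does not depend on the choice of $\gamma$, and $\Phi_v(\gamma'g)=\Phi_{v\gamma'}(g)$ for $\gamma'\in\Gamma$. For a primitive vector $z\in(\Z/K\Z)^2$, define a function on $\mathbb P\times\mathbb P$ by
\[
t_{w,z}(v,v')=w\Big(\frac{v'\wedge v}{(v\wedge z)(v'\wedge z)}\Big)
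\]
if the denominator is a unit, and by $0$ otherwise. Then $t_{w,z\gamma}(v\gamma,v'\gamma)=t_{w,z}(v,v')$. With $z_0=(0,1)$, we have $t_{w,z_0}((1,b),(1,b'))=w(b-b')$. Hence, for $\gamma\in\Gamma$,
\begin{equation}\label{eq:transf}
\Psi_w(\gamma g)=\frac1{K^2}\sum_{v,v'\in\mathbb P}t_{w,z_0\gamma}(v,v')\,\Phi_v(g\,\ba(Y))\,\ov{\Phi_{v'}(g\,\ba(1/Y))}.
\end{equation}
In particular $\Psi_w$ is invariant under $\Gamma_1(K)$.

Suppose that $p^2\mid K$ and that $w=\nu$ is a primitive character modulo $K$. Then $t_{\nu,sz}=\ov\nu(s)^2t_{\nu,z}$ for units $s$. As $p$ is odd, $\nu^2$ and $\nu^4$ are primitive. So $\Psi_\nu$ is of type (a), with $\omega=\ov\nu^2$.

\subsection{Bounds for the Norms}

\begin{lemma}\label{lem:orth}
Let $p^2\mid K$, and let $\nu,\nu'$ be primitive modulo $K$. Then $t_{\nu,z}$ and $t_{\nu',z'}$ are orthogonal in $\ell^2(\mathbb P\times\mathbb P)$, unless either $\nu^2\nu'^2=1$, or $\nu^2=\nu'^2$ and $z=z'$ in $\mathbb P$.
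\end{lemma}

\begin{proof}
If $\gamma\in\SL_2(\Z/K\Z)$ satisfies $z\gamma=sz$ and $z'\gamma=s'z'$, then the inner product is unchanged on multiplication by $\ov\nu(s)^2\nu'(s')^2$. After changing basis and rescaling, we may assume that $z=(0,1)$ and that $z'$ is $(1,0)$, $(0,1)$, or $(c,1)$ with $p\mid c$ and $c\ne0$.

In the first two cases take $\gamma=\mathrm{diag}(\ov s,s)$. Then $s'=\ov s$ and $s'=s$ respectively, which gives the two exceptions. In the third case take $\gamma=\bn(B)$ with $cB\equiv K/p\pmod K$. Then $s=1$ and $s'=1+K/p$, and $\nu'(s')^2\ne1$.
\end{proof}

\begin{lemma}\label{lem:norm}
If $p^2\mid K$, then $\sum_\nu\cS_Y(\Psi_\nu)^2\ll1$, the sum being over the primitive characters modulo $K$. If $K=p$, then $\cS_Y(\Psi_w)\ll p$.
\end{lemma}

\begin{proof}
Split the primitive characters into four families, so that distinct members of one family never satisfy $\nu'^2=\nu^{\pm2}$. Fix a representative of each $z\in\mathbb P$. By Lemma \ref{lem:orth}, and because $\nu^4\ne1$, the functions $t_{\nu,z}$ with $\nu$ in one family and $z\in\mathbb P$ are mutually orthogonal. Each has squared norm at most $K^2$.

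The map $\gamma\mapsto z_0\gamma$ identifies $\Gamma_0(K)\backslash\Gamma$ with $\mathbb P$. So \eqref{eq:transf} and Bessel's inequality give
\[
\sum_\nu\sum_{\gamma\in\Gamma_0(K)\backslash\Gamma}|\Psi_\nu(\gamma g)|^2\le\frac{4K^2}{K^4}\,|\mathbb P|^2\sup|\Phi|^4\ll1.
\]
Integrating over $\Gamma\backslash G$ gives $\sum_\nu\|\Psi_\nu\|^2\ll1$.

The derivative $D_1$ commutes with right translation by $\ba(Y^{\pm1})$, and $\bl(t)\ba(Y^{\pm1})=\ba(Y^{\pm1})\bl(tY^{\pm1})$. Hence $Y^{-l}D_2^lD_1^k\Psi_w$ is a linear combination of $O(1)$ functions of the same form as $\Psi_w$, with the two copies of $\Phi$ replaced by fixed right derivatives of $\Phi$. The coefficients are bounded and independent of $w$. The same argument applies to each of these functions, which proves the first claim.

These functions are also bounded, and $\Gamma_1(p)\backslash G$ has volume $O(p^2)$. This proves the second claim.
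\end{proof}

\subsection{Final Steps}
Write $d/K=p^r$, and put $y_0=p^ry_1=d/\sqrt{MN}$. By \eqref{eq:range}, $y_0\ge1/K$. By \eqref{eq:Ufour},
\[
\widehat\Psi_w(p^rh;y_1)=\widehat{U^r\Psi_w}(h;y_0).
\]
By \eqref{eq:coef} and the decay of $W$, the terms with $|h|>H:=q^\eps N/d$ contribute $O(q^{-100})$ in total. We have $Hy_0=q^\eps Y$. So the Cauchy--Schwarz inequality and Lemma \ref{lem:trace} give
\begin{equation}\label{eq:hsum}
\sum_{h\ne0}|\widehat\Psi_w(p^rh;y_1)|\ll q^\eps Y\,\cS_Y\big(U^r(\Psi_w-c)\big)+q^{-100}.
\end{equation}
Here $c=0$ for type (a). For type (b) we take $c$ to be the mean of $\Psi_w$, which does not affect the coefficients with $h\neq0$.

Suppose $p^2\mid K$. For a unit $x$ we have $e(x/K)=\varphi(K)^{-1}\sum_\nu\tau(\ov\nu)\nu(x)$. Only primitive $\nu$ contribute, since the other Gauss sums vanish. For these, $\hat\nu(m)=\ov\nu(m)\tau(\nu)$. Thus by \eqref{eq:coef},
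\[
E^*(K)=\frac K{\varphi(K)}\sum_\nu\frac{\tau(\ov\nu)}{\tau(\nu)}\,\nu(a_\alpha)\sum_h\nu(h)\,\widehat\Psi_\nu(p^rh;y_1).
\]
By \eqref{eq:hsum} and Lemmas \ref{lem:U} and \ref{lem:norm},
\[
E^*(K)\ll q^\eps Y\Big(\frac Kd\Big)^{1/2}\sum_\nu\cS_Y(\Psi_\nu)+q^{-99}\ll q^\eps YKd^{-1/2}.
\]

For $E^\flat$, take $K=p$ and $p^r=q/p^2$. The function $w_a(b)=e(-ab/p)$ selects the class $m\equiv a\pmod p$ in \eqref{eq:coef}. The function $\Psi_{w_a}-c$ and its derivatives are orthogonal to the constants, so the same lemmas give
\[
|E^\flat|\le\sum_{a\bmod p}\sum_{h\ne0}|\widehat\Psi_{w_a}(p^rh;y_1)|\ll p\cdot q^\eps Y\Big(\frac q{p^3}\Big)^{\theta-1/2}\cdot p.
\]
This proves \eqref{eq:two}, and hence Proposition \ref{prop:S}. \qed

\section{Harmonic Analysis on the Coset}\label{sec:harm}

In this section we prove Proposition \ref{prop:F}.

\subsection{A Unitary Representation}
Give the functions on $(\Z/q\Z)^\times$ the inner product $\langle\xi,\xi'\rangle=d^{-1}\sum_x\xi(x)\ov{\xi'(x)}$. Let $\cH$ be the span of the characters $\alpha\psi$, with $\psi$ modulo $d$. The orthogonal projection onto $\cH$ is
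\[
\Pi\xi(x)=\frac1K\sum_{\substack{u\bmod q\\u\equiv1\ (\mathrm{mod}\ d)}}\ov\alpha(u)\,\xi(ux).
\]
Let $b_m$ be the projection of $x\mapsto e(mx/q)$. Then
\[
b_m=\frac1{\varphi(q)}\sum_{\chi=\alpha\psi}\tau(\ov\chi)\chi(m)\,\chi.
\]
So $b_m=0$ if $p\mid m$. For $m,n$ prime to $p$, the inner product $\langle b_m,b_n\rangle$ equals $\alpha(m)\ov\alpha(n)$ if $m\equiv n\pmod d$, and $0$ otherwise. In particular, the $b_m$ with $1\le m\le d$ and $p\nmid m$ are orthonormal. Setting $\xi_M=\Pi F_M=\sum_mc_M(m)b_m$, we have
\begin{equation}\label{eq:inner}
\rho(M,N)=\langle\xi_M,\xi_N\rangle.
\end{equation}

Let $\mathcal G$ be the group of $\sm ABCD\in\SL_2(\Z/q\Z)$ with $B\equiv C\equiv0\pmod K$. It permutes $(\Z/q\Z)^\times$ by $x\mapsto(Ax+B)/(Cx+D)$. This action commutes with multiplication by any $u\equiv1\pmod d$, because $uB\equiv B$ and $uC\equiv C\pmod q$. Hence $\pi(g)\xi(x)=\xi(g^{-1}x)$ commutes with $\Pi$ and defines a unitary representation of $\mathcal G$ on $\cH$. For $K\mid t$,
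\begin{equation}\label{eq:eig}
\pi(\bn(t))\,b_m=e(-mt/q)\,b_m.
\end{equation}

\begin{lemma}\label{lem:inv}
Under the hypotheses of Proposition \ref{prop:F}, we have $\|\xi_M\|,\|\xi_N\|\ll q^\eps$. For $K\mid t$,
\[
\|\pi(\bl(t))\xi_N-\xi_N\|\ll q^\eps|t|/Y_2+q^{-100}.
\]
\end{lemma}

\begin{proof}
We have $MZ\le d$, and the terms $m>MZ$ in $\xi_M$ contribute $O(q^{-100})$. So orthonormality gives $\|\xi_M\|\ll q^\eps$.

Let $N^*=q^2/N=q/Y_2$, so that $N^*Z\le d$. Let $\xi'$ be the analogue of $\xi_{N^*}$ for the character $\ov\alpha$. In the same way, using \eqref{eq:eig}, we have $\|\xi'\|\ll q^\eps$ and
\[
\|\pi(\bn(-t))\xi'-\xi'\|\ll q^\eps|t|N^*/q+q^{-100}.
\]
The isometry $J\xi(x)=\xi(-\ov x)$ intertwines the projections for $\ov\alpha$ and $\alpha$, and $\pi(\bl(t))J=J\pi(\bn(-t))$. By \eqref{eq:mod}, $\xi_N=i^\kappa J\xi'$. The claims for $\xi_N$ follow.
\end{proof}

\subsection{Choice of Steps}

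\begin{lemma}\label{lem:steps}
Under the hypotheses of Proposition \ref{prop:F}, there are powers $S_1,S_2$ of $p$ with
\[
K\le S_i\le Y_iZ^{-5},\qquad q\mid(S_1S_2)^2,
\]
such that $Q=q/(S_1^2S_2)$ satisfies $Z^2<Q<Z^4$ or $Z^2<Q\le MZ$.
\end{lemma}

\begin{proof}
Let $R$ be the least power of $p$ exceeding $Z^2$, and let $K'=\max(K,pR)$. As $p<Z$, we have $R<Z^3$ and $pR<Z^4$. So $K'\le KZ^4$ and $K'^3\le q/R$. Let $T_i$ be the largest power of $p$ not exceeding $Y_iZ^{-5}$. Then $T_i>Y_iZ^{-6}\ge K'$ and $T_1T_2>q^{1/2}$.

If $T_1^2T_2<q/R$, take $S_i=T_i$. Then $Q>R$, and $Q\le q^{1/2}/T_1\le q^{1/2}Z^6/Y_1\le MZ$.

Otherwise start from $(S_1,S_2)=(T_1,T_2)$. Divide one entry at a time by $p$, never going below $K'$, and stop as soon as $S_1^2S_2\le q/R$. Then $Q\in\{R,pR\}$, and $(S_1S_2)^2=qS_2/Q\ge q$.
\end{proof}

Fix such $S_1,S_2$, and put $X=\pi(\bn(S_1))$ and $V=\pi(\bl(S_2))$. Call an integer $m$ \emph{good} if $1\le m\le MZ$, $p\nmid m$, and
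\[
\|2km/Q\|>Z^{-4}\qquad\text{for all }1\le k\le Z^2.
\]
Let $P$ be the orthogonal projection onto the span of the $b_m$ with $m$ good.

\begin{lemma}\label{lem:good}
We have $\|\xi_M-P\xi_M\|\ll q^\eps Z^{-1/2}$.
\end{lemma}

\begin{proof}
For $p\nmid m$ and $1\le k\le Z^2<Q$, the number $2km/Q$ is not an integer. If $Q<Z^4$, then every $m\le MZ$ prime to $p$ is good.

Suppose instead that $Q\le MZ$. For each $k$, at most $2QZ^{-4}$ classes $m$ modulo $Q$ satisfy $0<\|2km/Q\|\le Z^{-4}$. So the number of $m\le MZ$ that are prime to $p$ and not good is at most
\[
Z^2\cdot2QZ^{-4}\cdot(MZ/Q+1)\le4M/Z.
\]
In either case the lemma follows, since $c_M(m)^2\ll q^\eps/M$ and the terms $m>MZ$ are negligible.
\end{proof}

\subsection{The Uncertainty Principle}

\begin{lemma}\label{lem:unc}
For $1\le h<Z$, the operator $PV^hP$ has norm $O(Z^{-1/2})$.
\end{lemma}

\begin{proof}
Put $X_h=V^hXV^{-h}$. We first show that
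\begin{equation}\label{eq:zero}
PX_h^uP=0\qquad\text{for }1\le u<Z.
\end{equation}
With $\delta=hS_2$ and $t=uS_1$, we have $X_h^u=\pi(g)$, where
\[
g=\bl(\delta)\bn(t)\bl(-\delta)=\begin{pmatrix}1-\delta t&t\\-\delta^2t&1+\delta t\end{pmatrix}.
\]
The first column of $g^{-1}$ has entries $A=1+\delta t$ and $C=\delta^2t$. Since $q\mid(S_1S_2)^2$, we have $S_1C\equiv0\pmod q$. Therefore
\[
g^{-1}\bn(S_1)g=I+S_1\begin{pmatrix}-AC&A^2\\-C^2&AC\end{pmatrix}\equiv\bn\big(S_1+2huS_1^2S_2\big)\pmod q.
\]
By \eqref{eq:eig}, $\pi(g)b_m$ is an eigenvector of $X$ with eigenvalue $e(-mS_1/q-2hum/Q)$. The vector $b_{m'}$ has eigenvalue $e(-m'S_1/q)$. If $m$ and $m'$ are good and these eigenvalues agree, then
\[
\|2hum/Q\|\le\frac{|m-m'|S_1}q\le\frac{ZS_1}{Y_1}\le Z^{-4}.
\]
This is impossible, as $m$ is good and $hu\le Z^2$. So the two vectors are orthogonal, and \eqref{eq:zero} follows.

Now let $\zeta_1,\zeta_2$ be unit vectors in the image of $P$. By \eqref{eq:eig}, $\|X^u\zeta_2-\zeta_2\|\ll Z^{-3}$ for $1\le u\le Z$. Hence $V^h\zeta_2$ is fixed by $X_h^u$ up to the same error, and
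\[
\langle\zeta_1,V^h\zeta_2\rangle=\Big\langle\frac1Z\sum_{u=1}^ZX_h^u\zeta_1,\ V^h\zeta_2\Big\rangle+O(Z^{-3}).
\]
By \eqref{eq:zero}, the vectors $X_h^u\zeta_1$ with $1\le u\le Z$ are orthonormal. Their average thus has norm $Z^{-1/2}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
Let $\zeta=P\xi_N$. By Lemma \ref{lem:inv}, $\|V^h\xi_N-\xi_N\|\ll q^\eps Z^{-4}$ for $1\le h\le Z$. So
\[
\|\zeta\|^2=\langle\zeta,\xi_N\rangle=\Big\langle\frac1Z\sum_{h=1}^ZV^h\zeta,\ \xi_N\Big\rangle+O\big(q^\eps Z^{-4}\|\zeta\|\big).
\]
Expanding the square and applying Lemma \ref{lem:unc} gives
\[
\Big\|\frac1Z\sum_{h=1}^ZV^h\zeta\Big\|^2\ll(Z^{-1}+Z^{-1/2})\|\zeta\|^2.
\]
Hence $\|\zeta\|\ll q^\eps Z^{-1/4}$. Finally, by \eqref{eq:inner} and Lemmas \ref{lem:inv} and \ref{lem:good},
\[
|\rho(M,N)|\le\|\xi_M\|\,\|P\xi_N\|+\|\xi_M-P\xi_M\|\,\|\xi_N\|\ll q^\eps Z^{-1/4}.\qedhere
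\]
\end{proof}

\section{Application to Shorter Cosets}

We now prove Theorem \ref{thm:upper}. By \eqref{eq:fe} and \eqref{eq:hecke},
\[
L(f\otimes\chi,\tfrac12)\ll\Big|\int_{1/q}^qA_\chi(M)\,d^\times M\Big|+q^{-100}.
\]
Divide $[1/q,q]$ into $O(1/\eta)$ intervals $I$, each with endpoints in ratio at most $q^\eta$. By the Cauchy--Schwarz inequality, it suffices to show that
\[
\iint_{I\times I}\rho(M,N)\,d^\times M\,d^\times N\ll\log q
\]
for each $I$.

For $M\le N$ in $I$, the conditions \eqref{eq:range} hold and $Y\le q^{\eta/2}$. Also $Kd^{-1/2}\le q^{-3\eta/2}$ and $p^4\le q^\eta$. So Proposition \ref{prop:S} gives $E(M,N)\ll q^{-\eta+\eps}$, and the same holds for $M\ge N$ by symmetry. By the Rankin--Selberg bound, the contribution of $\rho_0$ is
\[
\sum_{p\nmid m}\frac{\lambda_f(m)^2}m\Big(\int_IW\Big(\frac mM\Big)d^\times M\Big)^2\ll\sum_{m\ge1}\frac{\lambda_f(m)^2}m\Big(1+\frac mq\Big)^{-2}\ll\log q.
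\]
This completes the proof. \qed

\end{document}
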